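\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bbeta}{\boldsymbol\eta}
\newcommand{\bzeta}{\boldsymbol\zeta}
\newcommand{\bvar}{\boldsymbol\varphi}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bdel}{\boldsymbol\delta}
\newcommand{\dt}{\bar\partial}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{remark}[Theorem]{Remark}
\newenvironment{proof}{\par\noindent{\em Proof:} }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\title{A short error analysis of stabilized POD methods for incompressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the viscosity-independent velocity error bounds of Novo and Rubino for two proper orthogonal decomposition (POD) methods for the Navier--Stokes equations. One method uses equal-order snapshots with local projection stabilization, and the other uses inf-sup stable snapshots with grad-div stabilization. On the snapshots, the POD projection coincides with an orthogonal projection acting on the time index. It therefore preserves the stabilized continuity equation and is a contraction in every time-summed Hilbert seminorm. This fact and one energy inequality cover both methods. The resulting bounds are sharper: in particular, the Gronwall exponent is bounded independently of the mesh, the number of snapshots and the number of modes. We also bound the supremizer pressure, and show by an example that this bound needs an additional term.
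\end{abstract}

\section{Introduction}

A reduced order model (ROM) replaces an expensive discretization, the full order method (FOM), by a Galerkin method of small dimension. In proper orthogonal decomposition (POD) the reduced space is extracted from stored FOM solutions, called snapshots. A survey of the error analysis for fluids can be found in \cite{BI}.

The flows studied here are governed by
\begin{equation}\label{NS}
\partial_t\bu-\nu\Delta\bu+(\bu\cdot\nabla)\bu+\nabla p=\bff,\qquad \nabla\cdot\bu=0\qquad\text{in }(0,T]\times\Omega,
\end{equation}
with $\bu(0)=\bu^0$ and $\bu=\boldsymbol 0$ on $\partial\Omega$. The domain $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded Lipschitz polyhedron, and $\nu>0$ is the viscosity.

In \cite{Rub}, Rubino analyzed a velocity-pressure ROM with equal-order snapshots and local projection stabilization (LPS). In \cite{NR}, drawing on \cite{GNR}, Novo and Rubino added a grad-div term and obtained constants free of inverse powers of $\nu$. Their main results are velocity bounds for equal-order snapshots \cite[Theorem 4.2]{NR} and for inf-sup stable snapshots \cite[Theorem 5.2]{NR}. (All references to \cite{NR} are to its arXiv version.) Their proof first bounds the snapshots and their projections in three norms, by means of a modified Stokes projection and its maximum-norm stability. It then splits the error equation into eight terms, and estimates the divergence of the projection error eigenvector by eigenvector. The later analyses \cite{GJN,GJKN,LXF} obtain their a priori bounds in the same way.

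In the present paper we keep the frame of \cite{NR}: we compare the ROM with the projected FOM, use the continuity equation of the snapshots, and absorb divergences in the grad-div term. Inside that frame, we write the POD projection as a matrix $\Pi$ acting on the time index. Unlike the spatial projection, $\Pi$ can also be applied to the pressure and to the exact solution. Applied to the pressure, it gives an exact continuity equation for the projected velocity. Applied to the exact solution, it gives the a priori bound in one line. The Stokes projection, the estimates in $L^{2d/(d-1)}$, the eigenvector-wise estimate and the pressure stiffness matrix are no longer needed.

The matrix $\Pi$ itself is classical, being the projection onto the leading right singular vectors. Applying it to a second field is the extended POD of \cite{Bor}, and its contraction property is closely related to the error identities of \cite{Sin}. It is also known in tensor approximation that singular value truncations inherit Sobolev regularity, and that this leads to maximum-norm bounds \cite{Usch,Hack,AN}. Our contribution is the use of these facts to shorten the ROM analysis.

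Two statements of \cite{NR} are not recovered as printed. First, we obtain their Theorem 4.2 whenever at least one mode is discarded. If none is, our bound contains a term that is missing from their error equation (Remark \ref{rem:full}). Second, their supplementary bound for the recovered pressure \cite[Theorem 5.3]{NR} needs an extra term. We prove a corrected bound and give a counterexample to the original one (Remark \ref{rem:ex}).

Section \ref{sec:PN} fixes the notation and the FOM. Section \ref{sec:POD} introduces $\Pi$ and proves the a priori bounds. Sections \ref{sec:LPS} and \ref{sec:GD} treat the two methods, and Section \ref{sec:C} concludes.

\section{Preliminaries and notation}\label{sec:PN}

We write $\|\cdot\|_k$ for the $H^k$ norm, $(\cdot,\cdot)$ for the $L^2$ product, and $\|\bv\|_{1,\infty}=\|\bv\|_\infty+\|\nabla\bv\|_\infty$. On $H_0^1(\Omega)^d$ we use the Poincar\'e inequality and $\|\nabla\cdot\bv\|_0\le\|\nabla\bv\|_0$ without comment. Let $\Delta t=T/M$, $t_n=n\Delta t$ and $\bu^n=\bu(t_n)$. For a sequence $y=(y^n)$ in a seminormed space $X$, put
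\[
\dt y^n=\frac{y^n-y^{n-1}}{\Delta t},\qquad \|y\|_{\ell^2(X)}^2=\Delta t\sum_{n=1}^M\|y^n\|_X^2,\qquad \|y\|_{\ell^2}=\|y\|_{\ell^2(L^2)}.
\]
Constants $C$ may depend on $\Omega$, $T$, the polynomial degree, the mesh regularity, the FOM stabilization constants and norms of $(\bu,p)$. They do not otherwise depend on $\nu$, and they do not depend on $h$, $\Delta t$ or the number of modes.

The meshes $\mathcal T_h$ are simplicial, shape-regular and quasi-uniform, with $h\le1$. Let $\bX_h\subset H_0^1(\Omega)^d$ consist of the continuous piecewise polynomials of degree $l\ge2$, and let $Q_h^k$ consist of the scalar ones of degree $k$ with zero mean. For $\bv\in H^3(\Omega)^d$ and $\bv_h\in\bX_h$,
\begin{equation}\label{inv}
\|\bv_h\|_{1,\infty}\le C\big(\|\bv\|_3+h^{-1-d/2}\|\bv-\bv_h\|_0\big).
\end{equation}
Indeed, the Lagrange interpolant satisfies $\|I_h\bv\|_{1,\infty}\le C\|\bv\|_{1,\infty}\le C\|\bv\|_3$ and $\|\bv-I_h\bv\|_0\le Ch^3\|\bv\|_3$, while the inverse inequality gives $\|\bv_h-I_h\bv\|_{1,\infty}\le Ch^{-1-d/2}\|\bv_h-I_h\bv\|_0$; see \cite[Chapter 4]{BS}.

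The convective form
\[
b(\bu,\bv,\bvar)=((\bu\cdot\nabla)\bv,\bvar)+\tfrac12((\nabla\cdot\bu)\bv,\bvar)
\]
is skew-symmetric in its last two arguments on $H_0^1(\Omega)^d$. The other two forms are
\begin{align*}
a(\bu,\bv)&=\nu(\nabla\bu,\nabla\bv)+\sum_{K\in\mathcal T_h}\tau_{\nu,K}(\sigma_h^*\nabla\bu,\sigma_h^*\nabla\bv)_K,\\
s(p,q)&=\sum_{K\in\mathcal T_h}\tau_{p,K}(\sigma_h^*\nabla p,\sigma_h^*\nabla q)_K,
\end{align*}
with seminorms $|\cdot|_a$ and $|\cdot|_s$. The parameters $\tau_{\nu,K}$ and $\tau_{p,K}$ are comparable to $h$. The LPS fluctuation operator $\sigma_h^*$ is the identity minus a stable interpolation onto continuous elements of degree $l-1$, so that $\|\sigma_h^*g\|_0\le Ch^k\|g\|_k$ for $k=0,l$. Hence
\begin{equation}\label{forms}
|\bv|_a^2\le C(\nu+h)\|\nabla\bv\|_0^2,\qquad |q|_s\le Ch^{l+1/2}\|q\|_{l+1}.
\end{equation}

The equal-order FOM computes $(\bu_h^n,p_h^n)\in\bX_h\times Q_h^l$, $1\le n\le M$, from
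\begin{align}
(\dt\bu_h^n,\bv)+a(\bu_h^n,\bv)+b(\bu_h^n,\bu_h^n,\bv)-(p_h^n,\nabla\cdot\bv)&=(\bff^n,\bv)&&\forall\bv\in\bX_h,\label{fom1}\\
(\nabla\cdot\bu_h^n,q)+s(p_h^n,q)&=0&&\forall q\in Q_h^l.\label{fom2}
\end{align}
As in \cite{NR}, we start from its published error bound \cite[Theorem 6.1]{LPS}: with $\varepsilon=h^{l+1/2}+\Delta t$,
\begin{equation}\label{fomerr}
\max_{1\le n\le M}\big(\|\bu^n-\bu_h^n\|_0+h\|\bu^n-\bu_h^n\|_1\big)+\|p-p_h\|_{\ell^2(s)}\le C\varepsilon.
\end{equation}
This holds for regular solutions, in particular $\bu,p\in L^\infty(0,T;H^{l+1})$, with an accurate initial value, $\nu\le h$ and $\tau_{p,K}/\tau_{\nu,K}$ suitably bounded. We assume this regularity and \eqref{fomerr}, and use nothing else about the accuracy of the FOM. From \eqref{forms}, \eqref{fomerr} and $\nabla\cdot\bu=0$ we get
\begin{equation}\label{small}
\|p_h\|_{\ell^2(s)}+h\|\nabla\cdot\bu_h\|_{\ell^2}\le C\varepsilon.
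\end{equation}
We also keep the time step restriction of \cite{NR},
\begin{equation}\label{cfl}
\Delta t\le Ch^{1+d/2},\qquad\text{which gives}\qquad\varepsilon\le Ch^{1+d/2}.
\end{equation}

\section{Proper orthogonal decomposition}\label{sec:POD}

Let $\lambda_1\ge\dots\ge\lambda_{d_v}>0$ be the positive eigenvalues of the $M\times M$ matrix with entries $M^{-1}(\bu_h^i,\bu_h^j)$, and let $v_k=(v_k^j)_j\in\mathbb R^M$ be orthonormal eigenvectors. The modes
\[
\bvar_k=(M\lambda_k)^{-1/2}\sum_{j=1}^Mv_k^j\bu_h^j
\]
form an $L^2$-orthonormal basis of the span of the snapshots. For $1\le r\le d_v$, let $\mathcal V^r$ be the span of the first $r$ modes and $P$ the $L^2$ projection onto it. The pressure snapshots give in the same way eigenvalues $\gamma_k$, a space $\mathcal W^r$ and a projection $P^p$. We put
\[
\bw^n=P\bu_h^n,\quad \bbeta^n=\bw^n-\bu_h^n,\quad \xi^n=P^pp_h^n-p_h^n,\quad \Lambda_r=\sum_{k>r}\lambda_k,\quad \Gamma_r=\sum_{k>r}\gamma_k.
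\]
If $S^v$ is the $d_v\times d_v$ matrix with entries $(\nabla\bvar_i,\nabla\bvar_j)$, the classical POD estimates \cite[Proposition 1 and Lemma 2]{KV} read
\begin{equation}\label{pod}
\|\bbeta\|_{\ell^2}^2=T\Lambda_r,\qquad\|\xi\|_{\ell^2}^2=T\Gamma_r,\qquad\|\nabla\bbeta\|_{\ell^2}^2\le T\|S^v\|_2\Lambda_r.
\end{equation}

We now let the matrix $\Pi=\sum_{k\le r}v_kv_k^{\top}$ act on any sequence $y^1,\dots,y^M$ by
\[
(\Pi y)^n=\sum_{j=1}^M\Pi_{nj}\,y^j.
\]
The eigenvalue equation says that $(\bu_h^n,\bvar_k)=(M\lambda_k)^{1/2}v_k^n$. Therefore $P\bu_h^n=\sum_{k\le r}v_k^n\sum_jv_k^j\bu_h^j$, that is,
\begin{equation}\label{key1}
\bw=\Pi\bu_h.
\end{equation}
Likewise $P^pp_h=\Pi^pp_h$, where $\Pi^p$ is built from the pressure eigenvectors.

Suppose that the seminorm of $X$ comes from a positive semidefinite symmetric bilinear form, and let $A\ge0$ be the Gram matrix of $y^1,\dots,y^M$. Then
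\begin{equation}\label{key2}
\|\Pi y\|_{\ell^2(X)}^2=\Delta t\sum_{k\le r}v_k^\top Av_k\le\Delta t\operatorname{tr}A=\|y\|_{\ell^2(X)}^2.
\end{equation}
The same holds for $\Pi^p$. Note that $y$ need not be the sequence from which $\Pi$ was computed.

\subsection{A priori bounds for the projected snapshots}

We apply \eqref{inv} to the pair $(\Pi\bu)^n$, $(\Pi\bu_h)^n$, and then \eqref{key2} in $H^3$ and in $L^2$:
\[
\|\bw\|_{\ell^2(W^{1,\infty})}\le C\big(\|\bu\|_{\ell^2(H^3)}+h^{-1-d/2}\|\bu-\bu_h\|_{\ell^2}\big).
\]
The right-hand side is bounded, by \eqref{fomerr} and \eqref{cfl}. Applying \eqref{inv} also to $\bu^n$, $\bu_h^n$, we find a constant $C_0$, independent of $h$, $M$ and $r$, such that
\begin{equation}\label{apriori}
\max_{1\le n\le M}\|\bu_h^n\|_{1,\infty}\le C_0,\qquad\frac1M\sum_{n=1}^M\|\bw^n\|_{1,\infty}^2\le C_0^2.
\end{equation}
For a grad-div parameter $\mu>0$, the Gronwall coefficients below and their mean will be
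\begin{equation}\label{G}
g_n=1+2\|\nabla\bw^n\|_\infty+\frac{\|\bw^n\|_\infty^2}{2\mu},\qquad
G=\frac1M\sum_{n=1}^Mg_n\le1+2C_0+\frac{C_0^2}{2\mu}.
\end{equation}

\begin{remark}\label{rem:Cu}\rm
In \cite{NR} the role of $G$ is played by $C_u=1+2C_{1,\rm inf}+C_{\rm inf}^2/(2\mu)$, where $C_{\rm inf}$ and $C_{1,\rm inf}$ are upper bounds for all $\|\bw^n\|_\infty$ and all $\|\nabla\bw^n\|_\infty$. For any such bounds, $G\le\max_ng_n\le C_u$. The values used there have the form
\[
C_{\rm inf}=C+Ch^{-d/2}(M\lambda_{r+1})^{1/2},\qquad C_{1,\rm inf}=C+Ch^{-d/2}(M\|S^v\|_2\Lambda_r)^{1/2}.
\]
They are admissible by \eqref{apriori}, the inverse inequality, \eqref{pod} and $\|\bbeta^n\|_0^2=M\sum_{k>r}\lambda_k(v_k^n)^2\le M\lambda_{r+1}$. We use them only for comparison.
\end{remark}

\section{The stabilized POD method with equal-order snapshots}\label{sec:LPS}

Given $\bu_r^0$, let $(\bu_r^n,p_r^n)\in\mathcal V^r\times\mathcal W^r$, $1\le n\le M$, satisfy, for all $(\bvar,\psi)\in\mathcal V^r\times\mathcal W^r$,
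\begin{align}
&(\dt\bu_r^n,\bvar)+a(\bu_r^n,\bvar)+b(\bu_r^n,\bu_r^n,\bvar)-(p_r^n,\nabla\cdot\bvar)\nonumber\\
&\hspace{9em}+\mu(\nabla\cdot\bu_r^n,\nabla\cdot\bvar)=(\bff^n,\bvar),\label{rom1}\\
&(\nabla\cdot\bu_r^n,\psi)+s(p_r^n,\psi)=0.\label{rom2}
\end{align}
We assume that
\begin{equation}\label{step}
\Delta t\,g_n\le\tfrac12,\qquad1\le n\le M,
\end{equation}
which follows from the hypothesis $\Delta t\,C_u\le1/2$ of \cite{NR}.

Put $\be=\bu_r-\bw$ and $z=p_r-P^pp_h$, and omit the index $n$ where possible. We subtract \eqref{fom1} from \eqref{rom1} and test with $\be^n$. Since $\dt\bbeta^n$ is orthogonal to $\mathcal V^r$,
\begin{equation}\label{err}
(\dt\be,\be)+a(\be+\bbeta,\be)+\mu\|\nabla\cdot\be\|_0^2-(z,\nabla\cdot\be)=-(\chi,\nabla\cdot\be)-N,
\end{equation}
where
\[
\chi=\mu\nabla\cdot\bw-\xi,\qquad N=b(\bu_r,\bu_r,\be)-b(\bu_h,\bu_h,\be).
\]
Only the pressure term and $N$ need attention.

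For the pressure term, we apply $\Pi$ to the linear equations \eqref{fom2}. By \eqref{key1},
\[
(\nabla\cdot\bw^n,q)+s((\Pi p_h)^n,q)=0\qquad\forall q\in Q_h^l.
\]
Subtracting this from \eqref{rom2} and testing with $z$ gives
\begin{equation}\label{pres}
-(z,\nabla\cdot\be)=s(z+\rho,z)\ge\tfrac12|z|_s^2-\tfrac12|\rho|_s^2,\qquad\rho=\Pi^pp_h-\Pi p_h.
\end{equation}

For the convective term, skew-symmetry gives $b(\bu_r,\bu_r,\be)=b(\be+\bw,\bw,\be)$, so that
\[
N=b(\be,\bw,\be)+\Big((\bw\cdot\nabla)\bbeta+\tfrac12(\nabla\cdot\bbeta)\bw+(\bbeta\cdot\nabla)\bu_h+\tfrac12(\nabla\cdot\bu_h)\bbeta,\ \be\Big).
\]
Using $\|\nabla\bu_h\|_\infty\le C_0$ and then Young's inequality,
\begin{align}
|N|&\le\|\nabla\bw\|_\infty\|\be\|_0^2+\tfrac12\|\bw\|_\infty\|\be\|_0\big(\|\nabla\cdot\be\|_0+3\|\nabla\bbeta\|_0\big)+C\|\nabla\bbeta\|_0\|\be\|_0\nonumber\\
&\le\tfrac12g_n\|\be\|_0^2+\tfrac\mu2\|\nabla\cdot\be\|_0^2+C(1+\mu)\|\nabla\bbeta\|_0^2.\label{conv}
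\end{align}

We insert \eqref{pres} and \eqref{conv} in \eqref{err}, together with
\[
a(\be+\bbeta,\be)\ge\tfrac12|\be|_a^2-\tfrac12|\bbeta|_a^2,\qquad|(\chi,\nabla\cdot\be)|\le\tfrac\mu4\|\nabla\cdot\be\|_0^2+\mu^{-1}\|\chi\|_0^2,
\]
and \eqref{forms}. The result is
\begin{equation}\label{energy}
\frac{\|\be^n\|_0^2-\|\be^{n-1}\|_0^2}{\Delta t}+D_n\le g_n\|\be^n\|_0^2+\kappa_n,
\end{equation}
with
\begin{align*}
D_n&=|\be^n|_a^2+\tfrac\mu2\|\nabla\cdot\be^n\|_0^2+|z^n|_s^2,\\
\kappa_n&=C(1+\nu+\mu)\|\nabla\bbeta^n\|_0^2+2\mu^{-1}\|\chi^n\|_0^2+|\rho^n|_s^2.
\end{align*}

Let $F_n=\|\be^0\|_0^2+\Delta t\sum_{j\le n}(g_j\|\be^j\|_0^2+\kappa_j)$. Summing \eqref{energy} shows that $\|\be^n\|_0^2+\Delta t\sum_{j\le n}D_j\le F_n$, and hence $(1-\Delta t\,g_n)F_n\le F_{n-1}+\Delta t\,\kappa_n$. By \eqref{step}, $(1-\Delta t\,g_n)^{-1}\le e^{2\Delta t\,g_n}$. Since also $g_n\ge1$, induction yields
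\begin{equation}\label{gron}
\max\Big\{\max_n\|\be^n\|_0^2,\ \|\be\|_{\ell^2}^2,\ \Delta t\sum_{n=1}^MD_n\Big\}\le F_M\le e^{2TG}\Big(\|\be^0\|_0^2+\Delta t\sum_{n=1}^M\kappa_n\Big).
\end{equation}

\begin{Theorem}\label{th:lps}
Assume \eqref{fomerr}, \eqref{cfl} and \eqref{step}. For $1\le r\le d_v$, the approximation \eqref{rom1}--\eqref{rom2} satisfies
\begin{align}
\|\bu_r-\bu\|_{\ell^2}^2\le3e^{2TG}\Big(&\|\be^0\|_0^2+C(1+\nu+\mu)\|S^v\|_2\Lambda_r+C\mu^{-1}\Gamma_r\nonumber\\
&+C(1+\mu h^{-2})\big(h^{2l+1}+(\Delta t)^2\big)\Big),\label{main}
\end{align}
where $G$ obeys the uniform bound \eqref{G}.

In particular, for fixed $\mu$, if $r<d_v$ and $\Delta t\,C_u\le1/2$, then
\begin{align}
\|\bu_r-\bu\|_{\ell^2}^2\le3e^{2TC_u}\Big(&\|\be^0\|_0^2+C(1+\nu+\mu)\|S^v\|_2\Lambda_r+C\mu^{-1}\Gamma_r\nonumber\\
&+C(d_v-r)(\Delta t)^{-1}\big(h^{2l+1}+(\Delta t)^2\big)\Big).\label{NRbound}
\end{align}
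\end{Theorem}

\begin{proof}
By the contraction property \eqref{key2} and by \eqref{small},
\[
\|\rho\|_{\ell^2(s)}\le2\|p_h\|_{\ell^2(s)}\le C\varepsilon,\qquad\|\nabla\cdot\bw\|_{\ell^2}\le\|\nabla\cdot\bu_h\|_{\ell^2}\le Ch^{-1}\varepsilon.
\]
With \eqref{pod}, this gives
\[
\Delta t\sum_{n=1}^M\kappa_n\le C\big((1+\nu+\mu)\|S^v\|_2\Lambda_r+\mu^{-1}\Gamma_r+(1+\mu h^{-2})\varepsilon^2\big).
\]
Write $\bu_r-\bu=\be+\bbeta+(\bu_h-\bu)$. The three terms are bounded by \eqref{gron}, by $\|\bbeta\|_{\ell^2}^2\le C\|S^v\|_2\Lambda_r$ and by \eqref{fomerr}, which proves \eqref{main}. For \eqref{NRbound}, use $G\le C_u$, $d_v-r\ge1$ and $1\le h^{-2}\le C/\Delta t$, the last from \eqref{cfl}.
\end{proof}

The bound of \cite[Theorem 4.2]{NR} is \eqref{NRbound} with further nonnegative terms on the right-hand side, one of which involves the pressure stiffness matrix. Its sums up to $n\le M$ are covered by the case $n=M$. That theorem is therefore proved for every $r<d_v$.

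\begin{remark}\label{rem:full}\rm
The ROM \eqref{rom1} has a grad-div term and the FOM \eqref{fom1} does not. This is why $\chi$ contains $\mu\nabla\cdot\bw$, which is the origin of the factor $\mu h^{-2}$ in \eqref{main}. The error equation of \cite[Section 4]{NR} has $\mu\nabla\cdot\bbeta$ in its place, and thus omits $\mu(\nabla\cdot\bu_h,\nabla\cdot\be)$. For $r<d_v$ the omitted term fits inside the bound stated there, with a constant depending on $\mu$. For $r=d_v$ we obtain \eqref{NRbound} only with $d_v-r$ replaced by $1$.
\end{remark}

\begin{remark}\rm
Condition \eqref{step} holds for all small $\Delta t$, whatever the size of the POD tail. Indeed, $\|\nabla\bw^n\|_\infty\le C(\Delta t)^{-1/2}$ by \eqref{apriori}, and $\|\bw^n\|_0\le\|\bu_h^n\|_0\le C$. The Gagliardo--Nirenberg inequality $\|\bv\|_\infty^{d+2}\le C\|\bv\|_0^2\|\nabla\bv\|_\infty^d$ for $\bv\in\bX_h$ (compare \cite{Hack}) then gives
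\[
\Delta t\,g_n\le C\big((\Delta t)^{1/2}+\mu^{-1}(\Delta t)^{2/(d+2)}\big).
\]
\end{remark}

\section{The grad-div POD method with inf-sup stable snapshots}\label{sec:GD}

We now use the Taylor--Hood pair $\bX_h\times Q_h^{l-1}$, with $l\ge d$ as in \cite{NR}. The FOM is \eqref{fom1}--\eqref{fom2} on this pair, with $\tau_{\nu,K}=\tau_{p,K}=0$ and with $\mu(\nabla\cdot\bu_h^n,\nabla\cdot\bv)$ added to the left-hand side of \eqref{fom1}. For regular solutions it satisfies \cite{GD}
\begin{equation}\label{fomerr2}
\max_{1\le n\le M}\|\bu^n-\bu_h^n\|_0\le C(h^l+\Delta t),
\end{equation}
where $C$ depends on $\mu$. We assume \eqref{fomerr2} and the first inequality of \eqref{cfl}. Then $h^l+\Delta t\le Ch^{1+d/2}$, so Section \ref{sec:POD} applies unchanged.

The modes are discretely divergence-free, and the reduced velocity is defined by \eqref{rom1} without its pressure term.

\begin{Theorem}\label{th:gd}
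Assume \eqref{fomerr2}, \eqref{cfl} and \eqref{step}. For $1\le r\le d_v$,
\[
\|\bu_r-\bu\|_{\ell^2}^2\le3e^{2TG}\Big(\|\be^0\|_0^2+C(1+\nu+\mu)\|S^v\|_2\Lambda_r\Big)+C\big(h^{2l}+(\Delta t)^2\big).
\]
\end{Theorem}

\begin{proof}
Equation \eqref{err} holds with no term in $z$ and with $\chi=\mu\nabla\cdot\bbeta$. Hence \eqref{gron} holds with $s=0$ and $\kappa_n=C(1+\nu+\mu)\|\nabla\bbeta^n\|_0^2$. We conclude with \eqref{pod}, \eqref{fomerr2} and the triangle inequality.
\end{proof}

Since $G\le C_u$, this contains \cite[Theorem 5.2]{NR}.

The rest of this section concerns the pressure recovery of \cite{KS,NR}, and is not needed for the velocity theorems. We take $\bu_r^0\in\mathcal V^r$, and let $C$ depend also on $\mu$ and on an upper bound for $\nu$. The supremizer $\bzeta_\psi\in\bX_h$ of $\psi\in\mathcal W^r$ solves
\[
(\nabla\bzeta_\psi,\nabla\bv)=-(\psi,\nabla\cdot\bv)\qquad\forall\bv\in\bX_h.
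\]
The Taylor--Hood inf-sup condition says that $\|\psi\|_0\le C\|\nabla\bzeta_\psi\|_0$. The pressure $p_r^n\in\mathcal W^r$ is defined by requiring, for every such supremizer $\bzeta$,
\[
(p_r^n,\nabla\cdot\bzeta)=(\dt\bu_r^n,\bzeta)+b(\bu_r^n,\bu_r^n,\bzeta)+\mu(\nabla\cdot\bu_r^n,\nabla\cdot\bzeta)-(\bff^n,\bzeta).
\]

Put $\bdel=\bu_r-\bu_h=\be+\bbeta$ and
\[
R(\bv)=\nu(\nabla\bdel,\nabla\bv)+\mu(\nabla\cdot\bdel,\nabla\cdot\bv)+b(\bu_r,\bu_r,\bv)-b(\bu_h,\bu_h,\bv).
\]
The velocity equations give $(\dt\be,\bzeta)=(\dt\be,P\bzeta)=-R(P\bzeta)$. Moreover $(\nabla\bu_r,\nabla\bzeta)=0$, because $\bu_r$ is discretely divergence-free. Subtracting the FOM, we obtain
\begin{equation}\label{pid}
(p_r-p_h,\nabla\cdot\bzeta)=R(\bzeta-P\bzeta)+(\dt\bbeta,\bzeta).
\end{equation}
By skew-symmetry, the convective part of $R(\bv)$ equals
\[
-((\bu_r\cdot\nabla)\bv,\bdel)-((\bdel\cdot\nabla)\bv,\bu_h)-\tfrac12\big((\nabla\cdot\bdel)\bu_r+(\nabla\cdot\bu_h)\bdel,\bv\big).
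\]
Thus, with $U=1+\max_n\|\bu_r^n\|_\infty$,
\begin{equation}\label{R}
|R(\bv)|\le CU\big(\nu\|\nabla\bdel\|_0+\|\bdel\|_0+\|\nabla\cdot\bdel\|_0\big)\|\nabla\bv\|_0.
\end{equation}
The inverse inequality gives $U\le C+Ch^{-d/2}\max_n\|\bdel^n\|_0$; in \cite{NR} this factor is absorbed in the constants. Finally, let $\theta$ be the supremum of $\|\nabla(\bzeta-P\bzeta)\|_0/\|\nabla\bzeta\|_0$ over the nonzero supremizers. Then $\theta\le1+C\|S^v\|_2^{1/2}$.

\begin{Theorem}\label{th:p}
Under the assumptions of Theorem \ref{th:gd},
\[
\|p_r-p\|_{\ell^2}^2\le C\theta^2U^2e^{2TG}\big(\|\be^0\|_0^2+\|S^v\|_2\Lambda_r\big)+C\Gamma_r+C\|\dt\bbeta\|_{\ell^2}^2+2\|p_h-p\|_{\ell^2}^2.
\]
\end{Theorem}

\begin{proof}
Write $p_r-p_h=z+\xi$ and take $\bzeta=\bzeta_z$ in \eqref{pid}. Since $-(z,\nabla\cdot\bzeta_z)=\|\nabla\bzeta_z\|_0^2$, the inf-sup condition and \eqref{R} give
\[
\|z\|_0\le C\theta U\big(\nu\|\nabla\bdel\|_0+\|\bdel\|_0+\|\nabla\cdot\bdel\|_0\big)+C\|\xi\|_0+C\|\dt\bbeta\|_0.
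\]
Square, sum in time, and apply \eqref{gron} and \eqref{pod}.
\end{proof}

\begin{remark}\label{rem:ex}\rm
The term $\|\dt\bbeta\|_{\ell^2}^2$ is absent from \cite[Theorem 5.3]{NR}. The proof there applies a dual-norm inequality valid on $\mathcal V^r$ to $\dt(\bu_r-\bu_h)$, which need not lie in $\mathcal V^r$. (Snapshot sets containing time derivatives are treated in \cite{GJKN}.) The following example shows that the term cannot be dropped if the constants depend on at most two time derivatives of the solution, as those of the FOM velocity bounds do.

Let $\Omega=(0,1)^2$, $T=1$ and $p=x_1-\frac12$, and fix $\nu$ and $\mu$. As $h\to0$, the supremizer $\bzeta_p$ converges in $H^1$ to $\bzeta_*=(\omega,0)$, where $-\Delta\omega=1$ and $\omega\in H_0^1(\Omega)$. Consider the fields $\operatorname{curl}(m^2q)$, with $m=x_1x_2(1-x_1)(1-x_2)$ and $q$ a polynomial. They are not all orthogonal to $\bzeta_*$, since $\partial_2\omega\ne0$. Choose two orthonormal ones, $\bphi_1$ and $\bphi_2$, with $(\bphi_2,\bzeta_*)\ne0$, and fix $l\ge7$ at least as large as their degrees.

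For a large integer $L$, take $\Delta t=L^{-2}$, $h^l$ comparable to $\Delta t$, and $c_n=\Delta t\cos(2\pi n/L)$. Let $c(t)$ be the piecewise cubic Hermite interpolant with $c(t_n)=c_n$ and $c'(t_n)=\dt c_n$. Then $|c''|\le C\max_n|\dt^2c_n|\le C$. Put $\bu=\bphi_1+c(t)\bphi_2$ and define $\bff$ by \eqref{NS}. These solutions are bounded in $W^{2,\infty}(0,1;H^k)$ for each $k$, uniformly in $L$, and $(\bu^n,p)$ solves the FOM exactly.

With $r=1$ and $\bu_r^0=\bphi_1$ we have
\[
\bw^n=\bphi_1,\qquad\bbeta^n=-c_n\bphi_2,\qquad\be^0=\boldsymbol 0,\qquad\Lambda_1=\tfrac12(\Delta t)^2,\qquad\Gamma_1=0.
\]
The quantities $\|S^v\|_2$, $C_u$, $U$ and $\theta$ stay bounded, so the right-hand side in \cite[Theorem 5.3]{NR} is $O((\Delta t)^2)$. Now take $\bzeta=\bzeta_p$ in \eqref{pid}. The first term on the right is $O(\Delta t)$ in the $\ell^2$ norm, by \eqref{R} and \eqref{gron}. The second is $-\dt c_n(\bphi_2,\bzeta_p)$, and
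\[
\Delta t\sum_{n=1}^M(\dt c_n)^2=2\sin^2(\pi/L)\sim2\pi^2\Delta t.
\]
Hence $\|p_r-p\|_{\ell^2}^2\ge C^{-1}\Delta t$ for large $L$.
\end{remark}

\section{Conclusions}\label{sec:C}

The velocity bounds of Novo and Rubino follow from the identity \eqref{key1}, the contraction \eqref{key2} and one energy inequality. The contraction is used three times: for the a priori bound, for the pressure coupling, and for the divergence of the projected velocity. Besides shortening the proof, it removes the number of discarded modes and the pressure stiffness matrix from the estimate, and it bounds the Gronwall exponent with no smallness condition on the POD tail.

\begin{thebibliography}{99}

\bibitem{AN} M.~Ali and A.~Nouy. Singular value decomposition in Sobolev spaces: Part I. arXiv:1809.11001.

\bibitem{BI} F.~Ballarin and T.~Iliescu. A priori error bounds for POD-ROMs for fluids: a brief survey. arXiv:2409.00621.

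\bibitem{Bor} J.~Bor\'ee. Extended proper orthogonal decomposition: a tool to analyse correlated events in turbulent flows. {\em Exp. Fluids}, 35, 2003.

\bibitem{BS} S.~C. Brenner and L.~R. Scott. {\em The Mathematical Theory of Finite Element Methods}. Springer, third edition, 2008.

\bibitem{GD} J.~de Frutos, B.~Garc\'ia-Archilla, V.~John and J.~Novo. Analysis of the grad-div stabilization for the time-dependent Navier--Stokes equations with inf-sup stable finite elements. {\em Adv. Comput. Math.}, 44, 2018.

\bibitem{LPS} J.~de Frutos, B.~Garc\'ia-Archilla, V.~John and J.~Novo. Error analysis of non inf-sup stable discretizations of the time-dependent Navier--Stokes equations with local projection stabilization. {\em IMA J. Numer. Anal.}, 39, 2019.

\bibitem{GJKN} B.~Garc\'ia-Archilla, V.~John, S.~Katz and J.~Novo. POD-ROMs for incompressible flows including snapshots of the temporal derivative of the full order solution: error bounds for the pressure. arXiv:2304.08313.

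\bibitem{GJN} B.~Garc\'ia-Archilla, V.~John and J.~Novo. POD-ROMs for incompressible flows including snapshots of the temporal derivative of the full order solution. arXiv:2206.09123.

\bibitem{GNR} B.~Garc\'ia-Archilla, J.~Novo and S.~Rubino. Error analysis of proper orthogonal decomposition data assimilation schemes with grad-div stabilization for the Navier--Stokes equations. {\em J. Comput. Appl. Math.}, 411, 2022.

\bibitem{Hack} W.~Hackbusch. $L^\infty$ estimation of tensor truncations. {\em Numer. Math.}, 125, 2013.

\bibitem{KS} K.~Kean and M.~Schneier. Error analysis of supremizer pressure recovery for POD based reduced order models of the time-dependent Navier--Stokes equations. arXiv:1909.06022.

\bibitem{KV} K.~Kunisch and S.~Volkwein. Galerkin proper orthogonal decomposition methods for parabolic problems. {\em Numer. Math.}, 90, 2001.

\bibitem{LXF} X.~Li, Y.~Xu and M.~Feng. A pressure-stabilized continuous data assimilation reduced order model. arXiv:2304.00289.

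\bibitem{NR} J.~Novo and S.~Rubino. Error analysis of proper orthogonal decomposition stabilized methods for incompressible flows. arXiv:2006.00211. Journal version: {\em SIAM J. Numer. Anal.}, 59, 2021.

\bibitem{Rub} S.~Rubino. Numerical analysis of a projection-based stabilized POD-ROM for incompressible flows. arXiv:1907.09213.

\bibitem{Sin} J.~R. Singler. New POD error expressions, error bounds, and asymptotic results for reduced order models of parabolic PDEs. {\em SIAM J. Numer. Anal.}, 52, 2014.

\bibitem{Usch} A.~Uschmajew. Regularity of tensor product approximations to square integrable functions. {\em Constr. Approx.}, 34, 2011.

\end{thebibliography}
\end{document}
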